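# Equivalence of reversible and irreversible ensembles: stationary states and fluctuations in stirred lattice fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gallavotti conjectured that a constant friction or viscosity can be replaced by a time reversible Gaussian multiplier without changing the stationary statistics of a large system. We prove this for deterministic lattice fluids stirred by fast Anosov flows, below an explicit Reynolds number. The infinite time limit is taken before the thermodynamic limit. With $N$ sites, the two stationary states differ by $O(N^{-1/2})$, and this rate cannot be improved. The equivalence also extends to large deviations of time averages. As a consequence, in the friction model the entropy created in a fixed large region obeys no fluctuation relation as $N\to\infty$, although the dynamics is reversible and the dissipation homogeneous.

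## 1. Equivalence of ensembles

Since Boltzmann, [Bo84], the choice of an equilibrium ensemble has been a matter of convenience: the energy may be fixed exactly or only on average, and a local measurement does not detect the difference. Out of equilibrium the corresponding choice concerns the equations of motion. The work of the external forces can be removed by a constant friction, or by a variable one that keeps a global quantity fixed. The second choice preserves time reversal.

Following simulations by She and Jackson, [SJ93], Gallavotti proposed that the two choices are equivalent, [Ga97]. In [Ga99b], §5–6, he uses the proposal to carry the fluctuation theorem of [GC95], which needs reversibility, over to the convection experiment [CL98]. That argument assumes that the stationary states are equivalent, that the equivalence reaches large fluctuations, and that the fluctuation relation survives in a small region.

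There is numerical support for the conjecture, for instance in the Lorenz '96 model, [GL14], and in shell models, [BCDGL18]. Formal arguments for the equivalence of thermostats are in [ES93] and [Ru00]. The closest rigorous results concern *finite times*. They treat isokinetic versus frictionless reservoirs, [GP10], and the mean field limit of the Gaussian thermostat, with random collisions in [BCELM14] and with deterministic ones in [Ca26]. The passage to stationary states is singled out as open in [Ga25].

The difficulty is the order of the limits. A reversible system has a repeller, the mirror image of its attractor, on which the friction is negative. At fixed $N$ every rare fluctuation eventually occurs, and one must show that the motion recovers from it. I know of no earlier proof for the stationary states of a deterministic chaotic system, nor of one for their large deviations.

In §2 I describe two models and state such a theorem. In §3 I collect the properties of the stirring. Viscosity is treated in §4 and friction in §5, and the proof is completed in §6. In §7 I discuss the local fluctuation relation, and in §8 the limits of the result.

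## 2. Stirred fluids. The equivalence theorem.

Let $\Lambda$ be a periodic cube of $\mathbb Z^d$ with $N$ sites. For $u,v\in\mathbb R^\Lambda$ put
$$(u,v)=\frac1N\sum_iu_iv_i,\qquad \|u\|^2=(u,u),\qquad \|u\|_1=\frac1N\sum_i|u_i|,\qquad |u|=\max_i|u_i|\le\sqrt N\|u\|.$$
The inertial term is $B(u)=B(u,u)$, where
$$B(u,v)_i=\sum_{j,k\in\mathbb Z^d}b_{jk}u_{i+j}v_{i+k},\qquad \sum_{j,k}|b_{jk}|\le b,\qquad (u,B(u))\equiv0,\tag{2.1}$$
with $b>0$. Each of the three norms of $B(u,v)$ and of $B(v,u)$ is at most $b|u|$ times the same norm of $v$. An example is the Lorenz '96 term $u_{i-1}(u_{i+1}-u_{i-2})$ of [GL14], with $b=2$.

As in [CLO23], a fast chaotic motion takes the place of noise. Each site carries a *stirrer*: a free particle on a compact connected surface of curvature $-1$. Let $Y$ be the unit tangent bundle, $g_t$ the geodesic flow, $m$ the normalized Liouville measure and $\iota$ the velocity reversal. Fix a smooth $F$ on $Y$ with $F\circ\iota=F$, and set
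$$y_i(t)=g_{\lambda t}y_i(0),\qquad f_i=F(y_i),\qquad F_0=\max|F|,\qquad \bar F=m(F).$$
The correlation $C_F(t)=m(F\cdot F\circ g_t)-\bar F^2$ decays exponentially, [Ra87]. We assume $D=\int_0^\infty C_F\,dt>0$. As is well known, this holds when two closed geodesics give $F$ different averages. Averages with respect to $m^N$ are written $\langle\cdot\rangle$.

The equations of motion are
$$\dot u=Q(u)+f-aAu.\tag{2.2}$$
The *irreversible* equation has $a=\nu>0$. The *reversible* one has
$$a=\alpha=\frac{(Au,\,Q(u)+f)}{\|Au\|^2},\tag{2.3}$$
which keeps $(u,Au)$ constant. Call $R=bF_0/\nu^2$ the Reynolds number. We consider two models.

*Friction model.* $A=1$, $Q=B$ and $R<1/4$. The energy is fixed, as in [GL14]. We choose a number $r$ slightly smaller than $\nu/2b$.

*Viscosity model.* $A=1-\kappa\Delta$, where $\Delta$ is the lattice Laplacian and $\kappa\ge0$ is arbitrary. The dissipation is fixed, as in [Ga99b], §6. Here $\bar F=0$, $R\le1/15$ and $r=\nu/13b$. Large amplitudes are cut off: $Q(u)=B(\chi(u))$, where $\chi$ acts on each component, is odd and smooth, and satisfies $|\chi'|\le1$, $|\chi|\le2r$ and $\chi(x)=x$ for $|x|\le r$. Thus $Q$ has Lipschitz constant $L=4br<\nu/3$ in each norm.

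In both models $(y,u)\mapsto(\iota y,-u)$ is a time reversal for the reversible equation, and
$$br^2+F_0<\nu r,\qquad \gamma:=\nu-2br>0.\tag{2.4}$$

One identity is used throughout. If $u,v$ solve (2.2) with multipliers $a,a'$ and forces $f,f'$, then $w=u-v$ satisfies
$$\frac{d}{dt}\|w\|^2=2(Q(u)-Q(v)+f-f',w)-(a+a')(w,Aw)-(a-a')\big[(u,Au)-(v,Av)\big].\tag{2.5}$$
In the friction model, polarizing $(u,B(u))=0$ gives $(B(u)-B(v),w)=-(B(w),v)$. This yields the classical energy estimate
$$|(B(u)-B(v),w)|\le b|v|\,\|w\|^2,\tag{2.6}$$
which involves the size of only one of the two fields.

The irreversible stationary state is easy to construct. Since $e^{-sA}$ contracts each norm by $e^{-s}$, (2.4) makes the right side of
$$u^+(t)=\int_0^\infty e^{-\nu sA}\big(B(u^+)+f\big)(t-s)\,ds\tag{2.7}$$
a contraction on the paths with $|u^+|\le r$. The fixed point has the form $u^+(t)=U(y(t))$, and iteration gives
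$$\|U(y)-U(y')\|_1\le\frac1N\sum_i\int_0^\infty e^{-\gamma s}\,|F(g_{-\lambda s}y_i)-F(g_{-\lambda s}y_i')|\,ds.\tag{2.8}$$
By (2.5) every irreversible solution converges to $u^+$. The product of the geodesic flows is mixing. Hence the SRB distribution $\mu^I$, meaning the one that gives the time averages of almost all motions, is the law of $(y,U(y))$ under $m^N$.

We run the reversible equation on the surface $(u,Au)=\Theta$, where $\Theta=\langle(U,AU)\rangle$. Its distance from the irreversible state is measured by
$$\rho(y,u)=|u-U(y)|+|\alpha-\nu|.$$

**Theorem.** *In either model fix $\lambda$ large enough. Then for all large $N$:*

*(i) The reversible equation has a unique SRB distribution $\mu^R$. It is ergodic, its $y$ marginal is $m^N$, and it gives the time averages of continuous observables for every $u(0)$ and almost every $y(0)$.*

*(ii) $\mu^R(\rho)\le CN^{-1/2}$, with $C$ independent of $N$.*

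*(iii) For each $\delta>0$ there are $c_\delta>0$ and $N_\delta$ such that, for $N\ge N_\delta$,*
$$\limsup_{T\to\infty}\frac1T\log\mu^R\Big(\frac1T\int_0^T\rho\,dt>\delta\Big)\le-c_\delta N^{1/3}.$$

Let $O$ be an observable with $|O(y,u)-O(y,u')|\le|u-u'|$. By (ii) its two stationary averages differ by at most $CN^{-1/2}$, and $\mu^R(\alpha)=\nu+O(N^{-1/2})$. By (iii) its time average $O_T$ satisfies, for large $T$,
$$\mu^R\big(O_T\in[p,p']\big)\le\mu^I\big(O_T\in[p-\delta,p'+\delta]\big)+e^{-c_\delta N^{1/3}T/2},$$
and the same holds with $\mu^R$ and $\mu^I$ exchanged. So *the two ensembles have the same large deviation rates in the thermodynamic limit*.

The rate in (ii) is attained in the friction model with $B=0$. There the $U_i^2$ are independent, identically distributed and not constant. Since $\rho\ge|\,\|U\|-\sqrt\Theta\,|$, the central limit theorem gives $\mu^R(\rho)\ge cN^{-1/2}$.

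## 3. The stirring from a technical viewpoint.

Constants $K,K_1,\dots$ are independent of $\lambda$ and $N$. Constants $C,c>0$ may depend on $\lambda$, but not on $N$ or on the initial data. We fix $\lambda$ first, then the small parameters, and take $N$ large last.

For $\omega>0$ the variance of $\int_0^\infty e^{-\omega s}f_i(t\pm s)\,ds$ is
$$V_\omega=\frac1{\omega\lambda}\int_0^\infty e^{-\omega s/\lambda}C_F(s)\,ds=\frac{D+o(1)}{\omega\lambda}\qquad(\lambda\to\infty).\tag{3.1}$$
The term containing $f$ in (2.7) has mean square norm $\bar F^2/\nu^2$ plus the average of $V_\omega$ over the eigenvalues $\omega$ of $\nu A$. The term containing $B$ has root mean square norm at most half that of $u^+$, because $br<\nu/2$. Hence $\Theta\ge1/K\lambda$, and in the viscosity model also $\Theta\le K/\lambda$. Since $\|u\|^2\le\Theta\le\|Au\|^2$, on the constraint surface
$$|\alpha|\le K\sqrt\lambda,\qquad \rho\le C\sqrt N.\tag{3.2}$$

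We condition on unstable arcs, as in the method of standard pairs, [Do04]. Let $h_s$ be the unstable horocycle flow, so that $g_th_s=h_{e^ts}g_t$. Fix $u(0)$. Realize the measure $m^N$ by $y_i(0)=h_{s_i}p_i$, with the $p_i$ distributed as $m$ and the $s_i$ uniform in $[0,1)$, all independent. Call this probability $\mathbb P$.

For $t\ge0$ let $\mathcal F_t$ be generated by the $p_i$ and the first $\lfloor\lambda t/\log2\rfloor$ binary digits of each $s_i$. For $t<0$ let it be trivial. A superscript $[t]$ denotes the motion obtained by setting all later digits to zero; this motion is $\mathcal F_t$ measurable. For $s\le t$ the stirrers $y_i(s)$ and $y_i^{[t]}(s)$, and hence their forces, are within $Ke^{-\lambda(t-s)}$ of each other.

Given $\mathcal F_t$ with $t\geq 0$, the points $y_i(t+s)$, $s\ge0$, are independent over $i$ and uniform on horocycle arcs of length at least $e^{\lambda s}$. Burger's theorem, [Bu90], states that the average of a smooth function over any such arc of length $l\ge1$ differs from its mean by $O(l^{-k_0})$, for some $k_0>0$. So the conditional laws tend to $m$ uniformly as $s\to\infty$, and
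$$\big|\mathbb E[f_i(t+s)\mid\mathcal F_t]-\bar F\big|\le Ke^{-k_0\lambda s}.\tag{3.3}$$

Call a sequence of events $E_n$ *rare* if there are an integer $\tau$ and $c>0$ such that, for large $N$,
$$E_n\subset E_n'\in\mathcal F_{n+\tau},\qquad\mathbb P(E'_n\mid\mathcal F_{n-\tau})\le e^{-cN}.$$
Finite unions of rare sequences are rare. From any finite set $S$ we can select $|S|/2\tau$ indices spaced by at least $2\tau$. Conditioning successively gives
$$\mathbb P\Big(\bigcap_{n\in S}E_n\Big)\le e^{-c_0N|S|},\qquad c_0=c/2\tau.\tag{3.4}$$

Call $G(y)$ *extensive* if $|G(y)-G(y')|\le N^{-1}\sum_i\psi(y_i,y_i')$, with $\psi$ continuous, zero on the diagonal and independent of $N$.

**Lemma 1.** *Let $\delta,M>0$.*

*(a) An extensive $G$ has variance at most $C/N$, and the events that $|G(y(t))-\langle G\rangle|>\delta$ for some $t\in[n-1,n+1]$ are rare.*

*(b) Let $z_i$ be a fixed continuous function of $y_i$, and let $t_n'\le t_n$ stay at bounded distance from $n$. Suppose that $|\mathbb E[z_i(t_n)\mid\mathcal F_{t_n'}]|\le\beta$ and that the field $v_n$ is $\mathcal F_{t'_n}$ measurable. Then the events $\{\|v_n\|\le M,\ |(z(t_n),v_n)|>\beta M+\delta\}$ are rare.*

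*Proof.* We use the bounded differences inequalities, [BLM13]. If changing the $i$-th of several independent variables changes $G$ by at most $c_i$, then $\operatorname{Var}G\le\frac14\sum c_i^2$ and $\mathbb P(|G-\mathbb EG|>\delta)\le2\exp(-2\delta^2/\sum c_i^2)$.

In (a), $G(y(t))$ is uniformly continuous in $t$, uniformly in $N$, so a fixed finite grid of times suffices. For large $\tau$, replacing $y$ by $y^{[n+\tau]}$ changes $G$ as little as we wish; this defines $E_n'$. Coupling each conditional law with $m$ shows that the mean of $G$ given $\mathcal F_{n-\tau}$ is as close to $\langle G\rangle$ as we wish. Now apply the inequalities with $c_i=C/N$.

In (b) define $E'_n$ in the same way and condition on $\mathcal F_{t_n'}$. If $\|v_n\|\le M$, the conditional mean of the scalar product is at most $\beta M$ in modulus, and $\sum c_i^2\le CM^2/N$. ∎

The time reverse of $u^+$ is $u^-(t)=-U(\iota y(t))$. It solves (2.2) with $a=-\nu$. Put
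$$\varepsilon^\pm=\big|(u^\pm,Au^\pm)-\Theta\big|+\big|(Au^\pm,B(u^\pm)+f)\mp\nu\|Au^\pm\|^2\big|.$$
Both quantities inside the moduli have zero mean, the second being a time derivative. By (2.8) and $|U|\le r$ they are extensive, as are the other scalar products of functions of $y$ used below. From (2.3),
$$|\alpha\mp\nu|\le C\big(\|u-u^\pm\|+\varepsilon^\pm\big).\tag{3.5}$$
Define
$$\mathcal E(t)^2=\varepsilon^+(t)^2+\int_0^\infty e^{-\gamma s/30}\,\varepsilon^+(t-s)^2\,ds.$$
Then $\mathcal E\le C$, and $\langle\mathcal E^2\rangle\le C/N$ by Lemma 1. For $k>\gamma/30$ the Cauchy–Schwarz inequality gives $\int_0^\infty e^{-ks}\mathcal E(t-s)\,ds\le C\mathcal E(t)$. We say that the motion *relaxes* on an interval with left end $t_0$ if, on that interval,
$$\rho(t)\le C\sqrt N\,e^{-c(t-t_0)}+C\mathcal E(t).\tag{3.6}$$

The next lemma says that the fluid depends only weakly on digits not yet revealed.

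**Lemma 2.** *Let $0\le t\le t'$. In the friction model suppose that, for every $s\in[0,t]$, the times in $[s,t]$ at which $|u|>2r$ have measure at most $(t-s)/\sqrt N$. Then, in either model, a reversible motion satisfies*
$$\|u(t)-u^{[t']}(t)\|\le K\lambda^{-1}e^{-\lambda(t'-t)}.$$

*Proof.* For two reversible motions the last term of (2.5) vanishes. So their difference $w$, which starts from zero, obeys
$$\frac d{ds}\|w\|\le\Gamma\|w\|+Ke^{-\lambda(t'-s)}.$$
Here $\Gamma=K\sqrt\lambda$ in the viscosity model, and $\Gamma=b|u|+K\sqrt\lambda$ in the friction model. In the latter $b|u|\le\nu\sqrt N$ always, and $b|u|\le\nu$ when $|u|\le2r$. In both cases $\int_s^t\Gamma\le(2\nu+K\sqrt\lambda)(t-s)\le\lambda(t-s)/2$, and Gronwall's inequality concludes. ∎

We divide time into *slots* $[n,n+1]$, $n\ge0$. In each model we shall declare a slot *bad* when a certain rare event occurs, and *good* otherwise.

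## 4. Reversible versus irreversible viscosity.

The point is to show that the multiplier cannot stay very negative. Let $t_*=K_1\lambda^{-1}\log\lambda$, with $K_1$ so large that $e^{-\lambda t_*}$ and the right side of (3.3) at $s=t_*$ are at most $1/\lambda$. For $t\ge1$ integrate (2.2) over $[t-2t_*,t]$. This gives $(Au(t),f(t))=P+G+W$, with
$$P=(Au(t-2t_*),f(t)),\quad G=\Big(A\!\int_{t-2t_*}^t\! f\,ds,\,f(t)\Big),\quad W=\Big(A\!\int_{t-2t_*}^t\!(Q(u)-\alpha Au)\,ds,\,f(t)\Big).$$

The term $G$ is extensive. Different sites are independent and $\bar F=0$, so
$$\langle G\rangle=A_{00}\,\lambda^{-1}\int_0^{2\lambda t_*}C_F\,ds\in[D/2\lambda,\ K/\lambda].$$

By Lemma 2, $P$ differs by at most $K\lambda^{-2}$ from $(v,f(t))$, where $v=Au^{[t-t_*]}(t-2t_*)$. This $v$ is $\mathcal F_{t-t_*}$ measurable and $\|v\|\le K\lambda^{-1/2}$. So Lemma 1(b) applies with $\beta=1/\lambda$. Moreover $P$ is Lipschitz in $t$, uniformly in $N$, so a finite grid of times again suffices.

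Call the slot $n\ge2$ bad if at some time in $[n-1,n+1]$
$$|P|>K_2\lambda^{-3/2},\qquad\text{or}\qquad|G-\langle G\rangle|>\lambda^{-3/2},\qquad\text{or}\qquad\varepsilon^+>\delta.$$
For $K_2$ large and any fixed $\delta>0$ these events are rare.

**Lemma 3.** *If $\delta$ is small, the motion relaxes on every interval made of good slots.*

*Proof.* By (3.2) an initial interval of bounded length can be absorbed in the constant of (3.6). So let $n\ge2$ be good. We have
$$|W(t)|\le Kt_*\lambda^{-1/2}\Big(1+\max_{[t-2t_*,t]}|\alpha|\Big).$$
With (3.2) this gives $|(Au,f)|\le Kt_*$ on $[n-1,n+1]$. There, by (2.3), $|\alpha|\le L+Kt_*/\Theta\le K\log\lambda$. Substituting again, $|W|\le K\lambda^{-3/2}\log^2\lambda$ on $[n,n+1]$. So $G$ dominates, $(Au,f)>0$, and therefore $\alpha\ge-L$.

Let $w=u-u^+$ and $X=\|w\|^2$. Since $\nu-3L=\nu/13$, (2.5) and (3.5) give
$$\dot X\le-(\nu-3L)X+C(\sqrt X+\varepsilon^+)\varepsilon^+\le-\frac{\nu}{26}X+C(\varepsilon^+)^2.$$
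Hence $|\alpha-\nu|\le Ce^{-c(t-t_0)}+C\min(\delta,\mathcal E(t))$. If $\delta$ is small, then $\alpha\ge2\nu/3$ after a bounded time. From then on apply the maximum principle to
$$\dot w=-\alpha Aw+Q(u)-Q(u^+)-(\alpha-\nu)Au^+.$$
It gives $\frac d{dt}|w|\le-\frac\nu3|w|+C|\alpha-\nu|$ almost everywhere, and (3.6) follows. ∎

## 5. Reversible versus irreversible friction.

Now there is no cutoff. The energy may concentrate on a few sites, where the fluid can be far more unstable than the stirrers, so Lemma 2 is not available from the start. We first show that time reversal forces the motion to be near $u^+$ or near $u^-$.

The argument is suggested by the case $B=0$. There the reversible evolution acts on the sphere by Möbius maps, a fact familiar from the Kuramoto model, [LMS21].

**Lemma 4.** *For every small $\eta>0$ there are $\delta,C>0$ with the following property, where $\ell=C\log N$. Any bounded interval on which $\varepsilon^\pm\le\delta$ splits into consecutive, possibly empty, intervals $J^-,J^0,J^+$ such that:*

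*(a) on $J^-$ one has $\|u-u^-\|\le\eta$, and $|u|\le2r$ except within $\ell$ of its right end;*

*(b) $J^0$ has length at most $C$;*

*(c) on $J^+$ the motion relaxes, and $|u|\le2r$ except within $\ell$ of its left end.*

*Proof.* Put $X_\pm=\|u-u^\pm\|^2\le4r^2$ and $Z=X_+/X_-\in[0,\infty]$. Since $(f,u^+-u^-)\ge2\nu\Theta-C\delta$, we have $X_++X_-\ge c$. By (2.5) and (2.6),
$$\dot X_+\le(2br-\alpha-\nu)X_++C\delta,\qquad\dot X_-\ge(-2br-\alpha+\nu)X_--C\delta.$$
The unknown multiplier cancels in the ratio:
$$\frac d{dt}\log Z\le-2\gamma+C\delta\,(X_+^{-1}+X_-^{-1}).\tag{5.1}$$
Let $Z_0=\eta^2/4r^2$. When $Z_0\le Z\le1/Z_0$ both $X_\pm$ exceed $c\eta^2$, so for small $\delta$ the right side of (5.1) is at most $-\gamma$. Define $J^-$ by $Z>1/Z_0$ and $J^+$ by $Z<Z_0$. The three intervals occur in the stated order, (b) holds, and $X_\pm\le\eta^2$ on $J^\pm$.

Consider $J^+$, with left end $t_0$. By (3.5), for small $\eta$ and $\delta$ we have there $|\alpha-\nu|\le\gamma/2$ and $br^2+F_0<\alpha r$. Then (2.5) gives
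$$\dot X_+\le-\nu X_++|\alpha-\nu|\varepsilon^+\le-\frac\nu2X_++C(\varepsilon^+)^2,$$
so that $|\alpha-\nu|\le Ce^{-c(t-t_0)}+C\mathcal E(t)$.

Let $\tilde u$ solve (2.2) with the same multiplier $\alpha(t)$ as $u$, and with $\tilde u(t_0)=u^+(t_0)$. The inequality $br^2+F_0<\alpha r$ keeps $|\tilde u|\le r$. Therefore
$$\frac d{dt}|\tilde u-u^+|\le-\frac\gamma2|\tilde u-u^+|+r|\alpha-\nu|,\qquad\frac d{dt}\|u-\tilde u\|\le-\frac\nu2\|u-\tilde u\|,$$
the second by (2.6). In particular $|u-\tilde u|\le\eta\sqrt Ne^{-\nu(t-t_0)/2}$. These bounds prove (c). Time reversal exchanges $u^+$ with $u^-$, and gives the bound on $|u|$ in (a). ∎

It remains to exclude long stays near $u^-$. The field $u^-$ is correlated with the future stirring, which by Lemma 2 the fluid cannot anticipate. To measure the correlation, let $\bar u$ be the constant field $-\bar F/\nu$ and put
$$\xi=u^--\bar u,\qquad\tilde f=f-\bar F,\qquad z(t)=\int_0^\infty e^{-\omega s}\tilde f(t+s)\,ds,\qquad\omega=\frac{4\nu^3}{\gamma^2}.$$

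**Lemma 5.** *For large $\lambda$, the means $\langle\|z\|^2\rangle$ and $\langle\|\xi\|^2\rangle$ are at most $K/\lambda$, and*
$$\langle(z,\xi)\rangle\le-q,\qquad q=\frac D{3(\omega+\nu)\lambda}.$$

*Proof.* By (2.1), $B$ vanishes on constant fields. Since $|\bar u|\le r$, it follows that $\|B(u^-)\|\le2br\|\xi\|$. The equations of motion are
$$\dot\xi=\nu\xi+B(u^-)+\tilde f,\qquad\dot z=\omega z-\tilde f.$$
Integrating the first from $+\infty$ gives $\langle\|\xi\|^2\rangle^{1/2}\le(\nu/\gamma)V_\nu^{1/2}$, while $\langle\|z\|^2\rangle=V_\omega$.

The time derivatives of $\|\xi\|^2$, $\|z\|^2$ and $(z,\xi)$ have zero mean. The first two facts give $\langle(\tilde f,\xi)\rangle\le0$ and $\langle(z,\tilde f)\rangle=\omega V_\omega$. The third, with (3.1), gives
$$(\omega+\nu)\langle(z,\xi)\rangle=\langle(\tilde f,\xi)\rangle-\langle(z,B(u^-))\rangle-\omega V_\omega\le\frac{\nu^2}\gamma\sqrt{V_\omega V_\nu}-\omega V_\omega=-\frac{D+o(1)}{2\lambda}.\qquad∎$$

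Fix $\eta\le1/\lambda$ and $\delta\le q/4$ as in Lemma 4. Call the slot $n$ bad in either of two cases:

1. At some time in it, $\varepsilon^+$ or $\varepsilon^-$ exceeds $\delta$, or one of $\|z\|^2$, $\|\xi\|^2$, $(z,\xi)$ differs from its mean by more than $\delta$.
2. The field $v_n=u^{[n]}(n)-\bar u$ satisfies $\|v_n\|\le K_3\lambda^{-1/2}$ and $(z(n),v_n)\le-q/2$.

By (3.3), $|\mathbb E[z_i(n)\mid\mathcal F_n]|\le K/\lambda$. Since $\lambda^{-3/2}=o(q)$, Lemma 1 shows that both cases are rare.

**Lemma 6.** *For a suitable $K_3$ and large $\lambda$, if the slot $n$ is good and the hypothesis of Lemma 2 holds at $t=n$, then $\|u(n)-u^-(n)\|>\eta$.*

*Proof.* Otherwise Lemma 2 gives $\|v_n-\xi(n)\|\le K/\lambda$. Case 1 does not occur, so $\|z(n)\|$ and $\|\xi(n)\|$ are at most $K\lambda^{-1/2}$. Hence $\|v_n\|\le K_3\lambda^{-1/2}$ and $(z(n),v_n)\le-3q/4+K\lambda^{-3/2}\le-q/2$. This is case 2. ∎

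## 6. Stationary states and fluctuations.

From now on the two models are treated together. Let $H=\lceil N^{2/3}\rceil$. Call the slot $n\ge H$ *calm* if, for every $k\ge1$, fewer than $k/H$ of the slots $n-k+1,\dots,n$ are bad. Negative indices do not count as bad. In particular the last $H$ slots are good. This is a variant of the hyperbolic times of [Al00].

**Lemma 7.** *On any bounded interval made of good slots, $\rho\le C$ outside a set of measure $C\log N$. On a calm slot, $\rho\le CN^{-1/2}+C\mathcal E$.*

*Proof.* In the viscosity model both claims follow from Lemma 3. In the friction model the first follows from Lemma 4.

For the second, let $n$ be calm. Let $J=[j_0,n+1]$ be the longest interval of good slots ending with the slot $n$, split as in Lemma 4. Put $n'=n-\lfloor H/2\rfloor$, and suppose that $n'+\ell\in J^-$. Then $\|u(n')-u^-(n')\|\le\eta$, and $|u|\le2r$ on $[j_0,n']$.

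For $0\le s<j_0$ we have $n'-s\ge H/2-1$. So the number of bad slots meeting $(s,n']$ is less than $(n-s+2)/H\le3(n'-s)/H$. Each earlier maximal interval of good slots that meets $(s,n']$ is followed by one of these bad slots. By Lemma 4, the times in $[s,n']$ with $|u|>2r$ therefore have measure at most
$$C\log N\,\frac{n'-s}H\le\frac{n'-s}{\sqrt N}.$$
The hypothesis of Lemma 2 thus holds at $n'$, which contradicts Lemma 6.

Hence $J^+$ begins before $n'+\ell+C\le n-H/4$, and (3.6) gives the claim. ∎

**Lemma 8.** *Consider $T$ consecutive slots with indices at least $H$, and let $1/N\le\phi\le1$. A given rare event occurs in at least $\phi T$ of them with probability at most $e^{-c_0N\phi T/2}$. At least $\phi T$ of them fail to be calm with probability at most $2e^{-c_0N\phi T/2H}$.*

*Proof.* For the first claim use (3.4) and $\binom Tj\le(e/\phi)^j$, with $j=\lceil\phi T\rceil$.

For the second, each slot that is not calm ends a block in which bad slots have density at least $1/H$. Take such a block for the last non-calm slot of the window, then for the last one to the left of that block, and so on. The blocks are disjoint, and their total length is some $M\ge\phi T$. They contain at least $j=\lceil M/H\rceil$ bad slots. Only the leftmost block can leave the window, so all lie among the $T+M$ slots preceding its right end. By (3.4) the probability is at most
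$$\sum_{M\ge\phi T}\binom{T+M}{j}e^{-c_0Nj}\le\sum_{M\ge\phi T}\Big(\frac{2eH}\phi\,e^{-c_0N}\Big)^{j}\le2e^{-c_0N\phi T/2H}.\qquad∎$$

*Proof of (i) and (ii).* Take $\phi=1/N$. By the Borel–Cantelli lemma, the non-calm slots almost surely have upper density at most $1/N$. On them use (3.2). On the others use Lemma 7 and the ergodic theorem for $\mathcal E$. For every $u(0)$ and almost every $y(0)$ we obtain
$$\limsup_{T\to\infty}\frac1T\int_0^T\rho\,dt\le CN^{-1/2}.\tag{6.1}$$

A limit point of the empirical measures of a typical such motion is invariant, has $y$ marginal $m^N$, and gives $\rho$ an average at most $CN^{-1/2}$. Since $m^N$ is ergodic, some ergodic component $\mu^R$ has the same properties.

Now let $u,u'$ be two reversible motions with the same stirring. By (2.5) and (2.6),
$$\frac d{dt}\log\|u-u'\|^2\le-\nu+C(\rho+\rho').$$
For almost every $y(0)$ we can choose $u'(0)$ so that $(y(0),u'(0))$ is generic for $\mu^R$. Both motions then satisfy (6.1). For large $N$ it follows that $\|u-u'\|\to0$, so $(y(0),u(0))$ is also generic for $\mu^R$. ∎

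*Proof of (iii).* Fix a small $\phi>0$ independent of $N$. In a window of $T$ slots as in Lemma 8, let $n_1$ count the bad slots, $n_2$ the non-calm slots, and $n_3$ the slots in which $\varepsilon^+$ somewhere exceeds $\phi$. The last event is rare by Lemma 1. The good slots form at most $n_1+1$ intervals. So Lemma 7 and (3.2) give, for integrals over the window,
$$\int\rho\le CTN^{-1/2}+C\int\mathcal E+Cn_2+C(n_1+1)\sqrt N\log N,\qquad\int\mathcal E^2\le C(1+\phi^2T+n_3).$$

Suppose that $n_2,n_3<\phi T$ and $n_1<\phi T/(\sqrt N\log N)$. Then the average of $\rho$ is at most $\delta/2$, provided $\phi$ is small, $N$ is large, and $T$ is large given $N$. By Lemma 8 these three conditions fail with total probability at most $4e^{-c_\delta N^{1/3}T}$.

Covering a real interval $[t,t+T]$ by slots, the same bound holds for the event that the average of $\rho$ on it exceeds $\delta$, uniformly in $t\ge H$. By (i), the time averages of the evolved initial distribution converge weakly to $\mu^R$. The event is open in phase space, so the bound passes to $\mu^R$. ∎

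## 7. Entropy creation in a small region.

Consider the friction model. If $B$ has zero divergence, as in Lorenz '96, the phase space contraction rate is $(N-1)\alpha$. Up to a factor $1-1/N$ this equals $\Theta^{-1}\sum_if_iu_i$. Following [Ga99b], §6, restrict the sum to a cube $\Omega$:
$$\sigma_\Omega=\frac1\Theta\sum_{i\in\Omega}f_iu_i,\qquad p=\frac1T\int_0^T\frac{\sigma_\Omega}{\nu|\Omega|}\,dt.$$
By translation invariance, energy balance and (ii), $p$ has mean $1+O(N^{-1/2})$ under $\mu^R$.

**Corollary.** *For every $p_0>0$ and every sufficiently large fixed cube $\Omega$ there is $c>0$ such that, for large $N$,*
$$\limsup_{T\to\infty}\frac1T\log\mu^R(p\le-p_0)\le-cN^{1/3}.$$

*Proof.* For the irreversible motion $u=u^+$,
$$\sum_\Omega f_iu_i=\frac d{dt}\,\frac12\sum_\Omega u_i^2+\nu\sum_\Omega u_i^2-\sum_\Omega u_iB_i(u).$$
By (2.1) the last sum equals $\sum_\Omega u_i\big(B_i(u)-B_i(1_\Omega u)\big)$. Its modulus is at most
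$$r^3\sum_{j,k}|b_{jk}|\;\#\{i\in\Omega:\ i+j\notin\Omega\ \text{or}\ i+k\notin\Omega\}=o(|\Omega|),$$
uniformly in $N$. So for large $\Omega$ and $T$, the value of $p$ computed on $u^+$ is always at least $-p_0/2$. The value computed on the reversible motion differs from it by at most $F_0/\nu\Theta$ times the average of $\rho$. Now apply (iii). ∎

A local fluctuation relation $\zeta(-p)=\zeta(p)-sp$, for the large deviation function $\zeta$, would make the event $p\approx-1$ decay at rate $s$. The corollary excludes every slope $s$ that stays bounded as $N\to\infty$, even with corrections proportional to the boundary of $\Omega$.

The reason is that a single multiplier serves the whole sample, so reversing the friction in $\Omega$ requires a fluctuation of all of it. There is no conflict with the local theorem of [Ga99a], which has no global constraint, or with the simulations in [GL14], made at fixed $N$ in the turbulent regime.

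## 8. Conclusions.

In these models friction and viscosity play the role that [Ga99b] proposes for them. They are multipliers which may be held constant, or allowed to fluctuate while the conjugate quantity is held constant. The resulting stationary states agree on local averages and on large deviations. Equivalence, reversibility and homogeneous dissipation do not, however, suffice for a local fluctuation relation. An explanation of [CL98] along those lines needs a further ingredient.

The conjecture is not proved here for developed turbulence, which is its original aim. The chaos comes from the stirrers, which are fast and do not feel the fluid, and the Reynolds number is bounded. The viscosity model also needs a linear drag and an amplitude cutoff. Without the bound on $R$, two motions with the same stirring need not approach each other, and the comparison of trajectories would have to be replaced by a comparison of distributions.
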